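# A short proof of the Fox–Milnor theorem for A-ribbon 2-knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moussard and Wagner proved that the Alexander polynomial of an A-ribbon 2-knot satisfying their linkings condition has the form $f(t)f(t^{-1})$. We give a shorter proof that uses no Seifert hypersurface. We cut the knot complement along the immersed ball itself, and reduce the linkings condition to a single identity. We also show that the framing part of the hypothesis is redundant.

## 1. The theorem

We work in the smooth category, with integer homology. Put $\Lambda=\mathbb Z[t^{\pm1}]$, and write $\doteq$ for equality up to a factor $\pm t^k$. The *Alexander module* of a 2-knot $K\subset S^4$ is $H_1(\widetilde X)$, where $\widetilde X$ is the infinite cyclic cover of $X=S^4\setminus K$. The *Alexander polynomial* $\Delta_K$ is the order of this module. For a module with a square presentation matrix, the order is the determinant.

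An *A-ribbon ball* for $K$ is an immersion $h\colon B\to S^4$ of a 3-ball, with $h(\partial B)=K$, of the following kind. Its singular set consists of disjoint annuli $R_1,\dots,R_n$ of transverse double points. Each $h^{-1}(R_i)$ is the disjoint union of a properly embedded annulus $R_i^\partial$ and an annulus $R_i^\circ\subset\operatorname{int}B$.

Orient the core of each $R_i$, and let $c_i^\partial\subset R_i^\partial$ and $c_i^\circ\subset R_i^\circ$ be its preimages. The annulus $R_i^\partial$ divides $B$ into a ball $B_i$ and a homology solid torus $T_i$, and $c_i^\partial$ generates $H_1(T_i)\cong\mathbb Z$. For an oriented closed curve $c\subset\operatorname{int}B\setminus R_i^\partial$, put
$$
\ell_i(c)=\begin{cases}1&\text{if }c\subset B_i,\\ k&\text{if }c\subset T_i\text{ and }[c]=k[c_i^\partial]\text{ in }H_1(T_i).\end{cases}
$$
Also put $\ell_i(c_i^\partial)=1$, the value given by both clauses. Let $c_i'$ be a push-off of $c_i^\circ$ normal to $R_i^\circ$ in $B$, and put $L_{ij}=\operatorname{lk}(c_i',c_j^\circ)$. The *linkings condition* of [MW] requires that, for some orientations of the cores,

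- **(L1)** $\ell_i(c_j^\partial)=\ell_i(c_j^\circ)$ for all $i,j$;
- **(L2)** $L_{ij}=0$ for all $i,j$.

**Theorem** (Moussard–Wagner [MW, Corollary 4.3]). *If $K$ bounds an A-ribbon ball satisfying the linkings condition, then $\Delta_K(t)\doteq f(t)f(t^{-1})$ for some $f\in\mathbb Z[t]$.*

### Previous work

Fox and Milnor [FM] proved this factorization for classical slice knots. For 2-knots some hypothesis is needed, since every integer polynomial with value $1$ at $t=1$ is an Alexander polynomial (Kinoshita [K]).

The only earlier proof of the Theorem that I know is the original one. It resolves the singularities to obtain a Seifert hypersurface, computes the homology of that hypersurface, and constructs dual bases of $2n$ curves and $2n$ surfaces [MW, §3.2]. It then applies Levine's presentation theorem [L]. Two blocks of the Seifert matrices are computed and compared in four lemmas [MW, Lemmas 3.3, 3.4, 4.4, 4.5], with cases for diagonal entries, sides of annuli, and relative positions of annuli.

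### What is new

The proof below omits the hypersurface, its homology, the dual bases and the case analysis. It uses Alexander duality and three short steps:

1. an identity expressing $\ell_i$ as an indicator function plus a linking number;
2. one intersection count, valid for all curves at once;
3. the exact sequence obtained by cutting along $h(B)$.

No result of [MW] is used. Section 4, which is not needed for the Theorem, shows that it suffices to assume (L2) for $i\ne j$.

Cutting along intersecting surfaces is an idea used by Cooper [C] for classical links. Our matrices $G^\pm$ and $D^\pm$ play the roles of the blocks $U_\pm$ and $W_\pm$ of [MW]. Our formula for $f$ is the analogue of Bai's half Alexander polynomial of a classical ribbon [B].

## 2. Notation

Put
$$
P=h(B),\qquad C=S^4\setminus P,\qquad E=\operatorname{int}B\setminus\bigcup_i(R_i^\partial\cup R_i^\circ).
$$
Orient $B$ and $S^4$, so that the sheets of $P$ are co-oriented. By transversality, the $R_i$ have disjoint neighbourhoods with coordinates $(\theta,s,u,v)\in S^1\times\mathbb R^3$ in which

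- the sheet containing $R_i^\circ$ is $\{u=0\}$, with positive normal $\partial_u$;
- the sheet containing $R_i^\partial$ is $\{v=0,\ |s|\le1\}$, with positive normal $\partial_v$.

The core of $R_i$ is $\{s=u=v=0\}$. All its parallel copies carry the parallel orientation. We use the same coordinates on the two sheets in $B$.

Fix a small $\varepsilon>0$. Let $h^\pm\colon B\to S^4$ be the positive and negative normal push-offs of $h$, chosen to translate the two sheets by $\pm\varepsilon\partial_u$ and $\pm\varepsilon\partial_v$ near $R_i$. Then $h^\pm(B)$ meets $P$ exactly in the annuli
$$
\begin{aligned}
h^\pm(R_i^\circ)&=\{u=\pm\varepsilon,\ v=0,\ |s|\le1\},\\
h^\pm(R_i^\partial)&=\{u=0,\ v=\pm\varepsilon,\ |s|\le1\}.
\end{aligned}\tag{1}
$$
In particular $h^\pm(E)\subset C$.

Let $c_i^\pm\subset E$ be the parallel copies of $c_i^\partial$ at $u=\pm\varepsilon$. One lies in $B_i$ and the other in $T_i$. Let $a_i$ be a spanning arc $\{\theta=\text{const}\}$ of $R_i^\partial$. For an oriented properly embedded 1-manifold $a\subset B$ and a disjoint 1-cycle $c\subset\operatorname{int}B$, the linking number $\operatorname{lk}(a,c)$ is the intersection number of $a$ with any 2-chain in $\operatorname{int}B$ bounded by $c$. Define
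$$
\beta_i=\text{the indicator function of }B_i,\qquad \lambda_i(c)=\operatorname{lk}(a_i,c).
$$
We evaluate $\beta_i$ on connected subsets of $B\setminus R_i^\partial$. The curves $c_i^\pm$ cobound an annulus meeting $a_i$ once, so their $\lambda_i$-values differ by one. Orient $a_i$ so that the curve in $T_i$ has the larger value.

Finally, define $n\times n$ integer matrices
$$
G^\pm_{ij}=\beta_i(c_j^\pm)-\beta_i(c_j^\circ),\qquad
D^\pm_{ij}=\lambda_i(c_j^\pm)-\lambda_i(c_j^\circ).
$$
We prove the Theorem with $f(t)=\det(tG^+-G^-)$.

## 3. The proof

**Lemma 1.** *On closed curves in $\operatorname{int}B\setminus R_i^\partial$ we have $\ell_i=\beta_i+\lambda_i$. Hence (L1) implies $D^\pm=-G^\pm$.*

*Proof.* A curve in the interior of the ball $B_i$ bounds there, so $\lambda_i$ vanishes on it. By our orientation of $a_i$, it follows that $\lambda_i=1$ on the parallel copy of $c_i^\partial$ in $T_i$. This copy generates $H_1(T_i)$, so $\lambda_i=\ell_i$ on curves in $T_i$. This proves the identity.

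Since $\ell_i(c_j^\pm)=\ell_i(c_j^\partial)$ for all $i,j$, including $i=j$, we get
$$
G_{ij}^\pm+D_{ij}^\pm=\ell_i(c_j^\partial)-\ell_i(c_j^\circ).\qquad\square
$$

**Lemma 2.** *The space $C$ is connected and $H_1(C)\cong\mathbb Z^n$. If (L2) holds, then in a suitable basis the image of*
$$
th^+_*-h^-_*\colon\ \Lambda\otimes H_1(E)\to\Lambda\otimes H_1(C)=\Lambda^n
$$
*is the span of the rows of $tD^--D^+$.*

*Proof.* The space $P$ is $B$ with each $R_j^\partial$ identified with $R_j^\circ$. Up to homotopy, it is $B$ with $n$ cylinders attached, the $j$-th joining $c_j^\partial$ to $c_j^\circ$. Collapsing $B$ shows that $P\simeq\bigvee_{j=1}^n(S^1\vee S^2)$. A basis of $H_2(P)$ is given by the cycles $Z_j=h(Y_j)$, where $Y_j$ is any 2-chain in $\operatorname{int}B$ with $\partial Y_j=c_j^\partial-c_j^\circ$. By Alexander duality, $C$ is connected and
$$
H_1(C)\to\mathbb Z^n,\qquad z\mapsto(\operatorname{lk}(z,Z_j))_j
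$$
is an isomorphism.

Let $\gamma\subset E$ be an oriented knot. Choose a Seifert surface $F\subset\operatorname{int}B$ for $\gamma$, transverse to all $R_i^\partial$, $R_i^\circ$ and $\partial R_i^\circ$. Then $\Gamma^\pm=h^{-1}(h^\pm F)$ is an oriented properly embedded 1-manifold in $B$. Counting the intersections of $h^\pm F$ with $h(Y_j)$ inside $B$ gives, with the appropriate orientation convention for $\Gamma^\pm$,
$$
\operatorname{lk}(h^\pm\gamma,Z_j)=\operatorname{lk}(\Gamma^\pm,\ c_j^\partial-c_j^\circ).
$$
By (1), $\Gamma^\pm$ has two parts for each $i$.

The first part is a copy of $F\cap R_i^\circ$, lying in the parallel copy of $R_i^\partial$ at $u=\pm\varepsilon$. Now $F$ meets $c_i^\circ$ algebraically $\operatorname{lk}(\gamma,c_i^\circ)$ times. So this part is homologous, in that annulus relative to its boundary, to $\sigma_i\operatorname{lk}(\gamma,c_i^\circ)$ times the parallel copy $a_i^\pm$ of $a_i$. The sign $\sigma_i$ depends only on the local orientations. It is the same for both push-offs, because they differ by a translation in $u$. Sliding the collars of all the $R_k^\partial$ by $\mp\varepsilon$ in the $u$-direction gives
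$$
\operatorname{lk}(a_i^\pm,\ c_j^\partial-c_j^\circ)=\operatorname{lk}(a_i,\ c_j^\mp-c_j^\circ)=D_{ij}^\mp .
$$

The second part is a copy of the closed 1-manifold $F\cap R_i^\partial$, lying in a parallel copy of $R_i^\circ$. It is homologous there to a multiple of the core. This core has linking number $L_{ij}=0$ with $c_j^\circ$. It also has linking number zero with $c_j^\partial$, which can be slid to $\partial B$ within $R_j^\partial$. So the second part contributes nothing.

We conclude that
$$
\operatorname{lk}(h^\pm\gamma,Z_j)=\sum_i\sigma_i\operatorname{lk}(\gamma,c_i^\circ)\,D_{ij}^\mp.\tag{2}
$$
Thus $(th_*^+-h_*^-)[\gamma]$ is a combination of the rows of $tD^--D^+$. Taking for $\gamma$ a meridian of a thin solid torus around $R_i^\circ$ gives the $i$-th row, up to sign. $\square$

**Lemma 3.** *If (L2) holds, the Alexander module is presented by the $2n\times2n$ matrix*
$$
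\begin{pmatrix}tD^--D^+&0\\ *&(tG^+-G^-)^T\end{pmatrix},
$$
*whose rows are the relations.*

*Proof.* Put $X'=X\setminus\bigcup_jR_j$. In $X'$, the set $h(E)\cong E$ is a properly embedded co-oriented hypersurface with complement $C$. The linking number of a loop with $K$ is its intersection number with $P$. Therefore the preimage $\widetilde X'\subset\widetilde X$ of $X'$ is made of copies $t^kC$ and $t^kE$ for $k\in\mathbb Z$, and crossing $t^kE$ positively leads from $t^kC$ to $t^{k+1}C$.

By excision, $H_q(\widetilde X',\bigcup_kt^kC)\cong\Lambda\otimes H_{q-1}(E)$. The exact sequence of this pair gives
$$
\Lambda\otimes H_1(E)\xrightarrow{\,th_*^+-h_*^-\,}\Lambda\otimes H_1(C)\to H_1(\widetilde X')\xrightarrow{\ \delta\ }\Lambda\otimes\widetilde H_0(E)\to0,\tag{3}
$$
where $\delta$ records the signed crossings of a loop with the $t^kE$. Reduced homology appears because $C$ is connected, so the next map $\Lambda\otimes H_0(E)\to\Lambda$ is $t-1$ times the augmentation.

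The annuli $R_j^\partial$ cut $B$ into $n+1$ regions whose adjacency graph is a tree. Removing the $R_j^\circ$ disconnects no region, since one can walk around their edges. So $\widetilde H_0(E)$ has a basis whose $j$-th element is the component of $c_j^+$ minus the component of $c_j^-$. The value of $\beta_i$ on this element is $\pm1$ if $i=j$ and $0$ otherwise. Hence $(\beta_1,\dots,\beta_n)$ identifies $\widetilde H_0(E)$ with $\mathbb Z^n$. In particular $\delta$ splits, and Lemma 2 gives
$$
H_1(\widetilde X')\cong\bigl(\Lambda^n/\text{rows of }(tD^--D^+)\bigr)\oplus\Lambda^n,
$$
where the second projection is $\delta$.

To recover $\widetilde X$ we put back the lifts of the open annuli $\operatorname{int}R_j$, which have codimension two. By general position, the effect on $H_1$ is to kill their meridians. These are the translates of $m_1,\dots,m_n$, where $m_j$ lifts the boundary of a normal square $|u|,|v|\le\varepsilon$ at a point of the core of $R_j$.

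Start $m_j$ at $(u,v)=(-\varepsilon,-\varepsilon)$ in $t^0C$, and go counterclockwise. The loop passes successively into $tC$, $t^2C$, $tC$ and $t^0C$. Its four crossings occur beside $c_j^\circ$, on $c_j^+$, beside $c_j^\circ$, and on $c_j^-$. So the $i$-th coordinate of $\delta(m_j)$ is
$$
\beta_i(c_j^\circ)+t\beta_i(c_j^+)-t\beta_i(c_j^\circ)-\beta_i(c_j^-)=tG_{ij}^+-G_{ij}^-.
$$
The relations $m_j=0$ therefore give the last $n$ rows of the matrix. $\square$

**Proof of the Theorem.** Let $f(t)=\det(tG^+-G^-)$. Lemmas 3 and 1 give
$$
\Delta_K(t)\doteq\det(tD^--D^+)\,f(t)=\det(G^+-tG^-)\,f(t)=t^nf(t^{-1})f(t).\qquad\blacksquare
$$

## 4. The framing hypothesis is redundant

The diagonal entry $L_{jj}$ is the framing of the annulus $R_j^\circ$. The count in Lemma 2 also shows that its vanishing need not be assumed.

**Proposition.** *If an A-ribbon ball has $L_{ij}=0$ for all $i\ne j$, then $L_{jj}=0$ for all $j$.*

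*Proof.* Repeat the count leading to (2), this time keeping the second part of $\Gamma^+$. The 1-cycle $F\cap R_i^\partial$ is homologous in $R_i^\partial$ to $\pm\lambda_i(\gamma)$ times the core, as one sees by intersecting it with $a_i$. Since $L$ is diagonal, we obtain
$$
\operatorname{lk}(h^+\gamma,Z_j)=\sum_i\sigma_i\operatorname{lk}(\gamma,c_i^\circ)D_{ij}^-+\tau_j\lambda_j(\gamma)L_{jj},
$$
where the sign $\tau_j$ does not depend on $\gamma$.

Take $c_j'$ at $v=\varepsilon$. Then $h^+$ maps both $c_j^+$ and $c_j'$ to the oriented circle $\{s=0,\ u=v=\varepsilon\}$. The curve $c_j^+$ links no $c_i^\circ$, because it slides to $\partial B$ in their complement. Applying the formula to both curves therefore gives
$$
\tau_j\lambda_j(c_j^+)L_{jj}=\sigma_jL_{jj}D_{jj}^-+\tau_j\lambda_j(c_j^\circ)L_{jj}.
$$
That is, $(\tau_jD_{jj}^+-\sigma_jD_{jj}^-)L_{jj}=0$. The first factor is odd, because $D_{jj}^+-D_{jj}^-=\pm1$. Hence $L_{jj}=0$. $\square$

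## References

[B] S. Bai, *Alexander polynomials of ribbon knots and virtual knots*, arXiv:2103.07128.

[C] D. Cooper, *The universal abelian cover of a link*, in Low-Dimensional Topology (Bangor, 1979), London Math. Soc. Lecture Note Ser. 48, Cambridge Univ. Press, 1982, 51–66.

[FM] R. H. Fox and J. W. Milnor, *Singularities of 2-spheres in 4-space and cobordism of knots*, Osaka J. Math. 3 (1966), 257–267.

[K] S. Kinoshita, *On the Alexander polynomials of 2-spheres in a 4-sphere*, Ann. of Math. 74 (1961), 518–531.

[L] J. Levine, *Polynomial invariants of knots of codimension two*, Ann. of Math. 84 (1966), 537–554.

[MW] D. Moussard and E. Wagner, *A Fox–Milnor theorem for the Alexander polynomial of knotted 2-spheres in $S^4$*, J. Math. Soc. Japan 72 (2020), 891–907. Numbering refers to arXiv:1901.00474.
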